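\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \mod#1{{\:({\rm mod}\ #1)}}
\def \Z{\mathbb{Z}}
\def \A{\mathcal{A}}
\def \B{\mathcal{B}}
\def \leq {\leqslant}
\def \geq {\geqslant}

\let\oldproofname=\proofname
\renewcommand{\proofname}{\textup{\textbf{\oldproofname}}}

\title{A short proof of the completion theorem\\ for partial $k$-star designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{partial $k$-star design of order $n$} is a collection of edge-disjoint copies of $K_{1,k}$ in a complete graph on $n$ vertices. It is \emph{completable} if the unused edges can be partitioned into further copies of $K_{1,k}$. De Vas Gunasekara and Horsley found, for every $k$ and $n$, how few stars an uncompletable partial design can have. We give a short, self-contained proof of their theorem. The vertices at which no star is centred span a complete graph of unused edges. We orient all other unused edges greedily, and then orient this complete graph so that every outdegree becomes a multiple of $k$. The same construction works for all $k \geq 2$ and all admissible orders $n \geq 2k$.
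\end{abstract}

\section{Introduction}

A recurring question in design theory asks how much of a design can be prescribed arbitrarily without losing the ability to finish it. The best known instance is the conjecture of Evans \cite{Evans1960} that a partial latin square of order $n$ with fewer than $n$ entries can always be completed, which was settled by Smetaniuk \cite{Smetaniuk1981} and by Andersen and Hilton \cite{AndersenHilton1983}. De Vas Gunasekara and Horsley studied the question for block designs in \cite{DeVHorEvans}, and answered it in full for $k$-star designs in \cite{DeVHor}. Earlier work on partial $k$-star designs, such as \cite{DeVHorStar,HoffmanRoberts2014,NobleRichardson2019}, concerned embeddings, in which extra vertices are allowed. Our purpose is to give a simpler proof of the main theorem of \cite{DeVHor}.

Throughout, $k \geq 2$ is an integer and $K_V$ is the complete graph on a set $V$. By a \emph{$k$-star} we mean a graph isomorphic to $K_{1,k}$. If $|V|=n$ and $\A$ is a set of pairwise edge-disjoint $k$-stars in $K_V$, we call $(V,\A)$ a \emph{partial $k$-star design of order $n$}, and we drop the word `partial' when the stars cover every edge of $K_V$. Any $k$-star design $(V,\B)$ with $\B \supseteq \A$ is a \emph{completion} of $(V,\A)$. A completion can exist only when $k$ divides $\binom{n}{2}$, and positive integers $n$ with this property are called \emph{$k$-admissible}. The result we prove is the following.

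\begin{theorem}[\cite{DeVHor}]\label{T:main}
Let $k \geq 2$, let $n>1$ be $k$-admissible, and put
\[u(n,k)=
\begin{cases}
2 \lfloor \frac{n-2}{k} \rfloor-1 & \text{if $n \not\equiv 1\mod{k}$}\\
\frac{2(n-1)}{k} - 2  & \text{if $n \equiv 1\mod{k}$.}
\end{cases}
\]
\begin{itemize}
\item[\textup{(i)}] If $n \geq 2k$, then every partial $k$-star design of order $n$ having $u(n,k)$ or fewer stars can be completed.
\item[\textup{(ii)}] Some partial $k$-star design of order $n$ having exactly $u(n,k)+1$ stars cannot be completed.
\end{itemize}
\end{theorem}

The substance of the theorem is (i), and the only earlier proof we know is the original one. It decides in advance how many new stars are to be centred at each vertex, and then checks a Hall-type condition derived from \cite{Tarsi1981} on the whole graph of unused edges. This takes separate arguments for $k=2$ and for three ranges of orders up to $3k+1$. For larger orders it takes a rounding and repair procedure, followed by estimates for three ranges of subset sizes. Our observation is that the vertices at which no star is centred are numerous enough, and well enough joined to the other vertices, to absorb whatever a greedy procedure leaves behind. A Hall-type condition then has to be checked only on a complete graph, where a few lines suffice.

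The tools we combine with this observation have precedents. Treating star decompositions as orientations is standard (see \cite{Lai2007,Tarsi1981}), and so is the use of a subgraph that can correct arbitrary errors modulo $k$ (see \cite{Lai2007,LaiEtAl2014}). We give further attributions as we go, but we prove everything that we use.

Section~\ref{S:uncompletable} contains the examples for Theorem~\ref{T:main}(ii). In Section~\ref{S:strategy} we translate the completion problem into one about orientations and recall Landau's theorem. We orient complete graphs in Section~\ref{S:complete}, and prove Theorem~\ref{T:main}(i) in Section~\ref{S:leftovers}. Section~\ref{S:conclusion} comments on the scope of the method.

\section{Uncompletable partial designs}\label{S:uncompletable}

We first fix some notation. The \emph{centre} of a $k$-star is its vertex of degree $k$, and its remaining vertices are its \emph{leaves}. The \emph{leftover} of a partial $k$-star design $(V,\A)$ is the graph obtained from $K_V$ by deleting the edges of the stars in $\A$. As in \cite{DeVHor}, we write $n=ak+b$ for integers $a \geq 0$ and $b \in \{1,\ldots,k\}$, so that
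\begin{equation}\label{E:u}
u(n,k)=
\begin{cases}
2a-2 &\text{if $b=1$}\\
2a-1 &\text{if $b \geq 2$.}
\end{cases}
\end{equation}
The examples in the next lemma are those of \cite{DeVHor}.

\begin{lemma}\label{L:examples}
For each integer $n>1$, some partial $k$-star design of order $n$ with $u(n,k)+1$ stars has no completion.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be distinct elements of an $n$-set $V$. We choose the stars so that, in the leftover, $x$ and $y$ are adjacent and both have degree less than $k$. No $k$-star in the leftover can then cover $xy$.

If $b \geq 2$, then $|V \setminus \{x,y\}| \geq ak$, so we can centre $a$ stars at each of $x$ and $y$ with all leaves in $V \setminus \{x,y\}$. This uses $2a$ stars and leaves $x$ and $y$ with degree $b-1$.

If $b=1$, then $a \geq 1$. Take one star that is centred at a third vertex $z$ and has $x$ and $y$ among its leaves. Since $|V \setminus \{x,y,z\}| = ak-2 \geq (a-1)k$, we can also centre $a-1$ stars at each of $x$ and $y$ with all leaves in $V \setminus \{x,y,z\}$. This uses $2a-1$ stars and leaves $x$ and $y$ with degree $k-1$.
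\end{proof}

\section{Strategy and preliminary results}\label{S:strategy}

We write $d^+(x)$ for the outdegree of a vertex $x$ in an oriented graph. If $f$ is an integer-valued function on vertices and $T$ is a set of vertices, then $f(T)$ stands for $\sum_{x \in T}f(x)$.

To complete a partial $k$-star design it is enough to orient its leftover so that every outdegree is a multiple of $k$. Indeed, the edges directed away from each vertex can then be split into $k$-stars centred there, and each edge of the leftover lies in exactly one of these stars.

We will build such an orientation in two stages. The first deals greedily with the edges that meet a centre of one of the given stars. The edges that remain form a complete graph, and for the second stage we use Landau's condition for the scores of a tournament. We include the standard path reversal proof.

\begin{theorem}[\cite{Landau1953}]\label{T:Landau}
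Let $W$ be a finite set and let $s:W \rightarrow \Z$ satisfy $s(T) \geq \binom{|T|}{2}$ for all $T \subseteq W$, with equality for $T=W$. Then $K_W$ has an orientation in which $d^+(x)=s(x)$ for all $x \in W$.
\end{theorem}

\begin{proof}
Take an orientation that minimises $\sum_{x \in W}|d^+(x)-s(x)|$, and suppose this sum is positive. As $d^+(W)=s(W)$, some vertex $y$ has $d^+(y)>s(y)$. Let $T$ consist of $y$ and all vertices reachable from $y$ by directed paths. No edge is directed out of $T$, so $d^+(T)=\binom{|T|}{2} \leq s(T)$, and hence some $z \in T$ has $d^+(z)<s(z)$. Reversing a directed path from $y$ to $z$ lowers $d^+(y)$ by $1$, raises $d^+(z)$ by $1$ and changes no other outdegree. This contradicts minimality.
\end{proof}

\section{Orienting complete graphs}\label{S:complete}

Here we show that, in a complete graph with at least $2k-1$ vertices, the outdegrees can be prescribed modulo $k$ subject only to having the right sum. For odd $k$ this is the known fact that such graphs are strongly $\Z_k$-connected (see \cite{Lai2007,LaiEtAl2014}). For complete graphs with at least $3k-2$ vertices it is also a case of much deeper results on $(3k-3)$-edge-connected graphs \cite{Hasanvand,LovaszEtAl2013}. The direct proof below does not depend on the parity of $k$. Its balancing step is akin to the choice of a minimal precentral function in \cite{DeVHor}.

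\begin{lemma}\label{L:complete}
Let $W$ be a set of $m \geq 2k-1$ vertices and let $r:W \rightarrow \Z$ satisfy $r(W) \equiv \binom{m}{2} \mod{k}$. Then $K_W$ has an orientation in which $d^+(x) \equiv r(x) \mod{k}$ for all $x \in W$.
\end{lemma}

\begin{proof}
Consider the functions $s:W \rightarrow \Z$ such that $s(W)=\binom{m}{2}$ and $s(x) \equiv r(x) \mod{k}$ for all $x \in W$. One is obtained by changing a single value of $r$ by a multiple of $k$. Choose one that minimises $\sum_{x \in W}s(x)^2$, and let $p$ be its least value. No value exceeds $p+k$, since otherwise transferring $k$ from a largest value to a least value would reduce the sum of squares.

Let $T \subseteq W$ and $t=|T|$. If $t \leq 2p+1$, then $s(T) \geq tp \geq \binom{t}{2}$. If $t \geq 2p+2$, then $p+k \leq \frac{1}{2}(t-2)+\frac{1}{2}(m+1)$ and so
\[s(T) \geq \binom{m}{2}-(m-t)(p+k) \geq \binom{m}{2}-\frac{(m-t)(m+t-1)}{2}=\binom{t}{2}.\]
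Theorem~\ref{T:Landau} now gives an orientation with $d^+=s$.
\end{proof}

\section{Orienting leftovers}\label{S:leftovers}

The bound on the number of stars enters the proof of Theorem~\ref{T:main}(i) only through the following count.

\begin{lemma}\label{L:count}
Let $(V,\A)$ be a partial $k$-star design of order $n \geq 2k$ with $|\A| \leq u(n,k)$ and with leftover $L$. Let $C$ be the set of centres of stars in $\A$ and let $W=V \setminus C$. Then
\begin{itemize}
\item[\textup{(i)}] $K_W$ is a subgraph of $L$ and $|W| \geq 2k-1$,
\item[\textup{(ii)}] in $L$, at most one vertex of $C$ has fewer than $k-1$ neighbours in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=u(n,k)$. By \eqref{E:u},
\begin{equation}\label{E:bounds}
u \leq 2a-1 \qquad \text{and} \qquad n-u \geq a(k-2)+3.
\end{equation}

Every edge of a star in $\A$ has an end in $C$, so $K_W$ is a subgraph of $L$. Also $|W| \geq n-u \geq 2k-1$. The last inequality holds for $n=2k$ because then $u=1$, and follows from \eqref{E:bounds} for $n>2k$ because then $a \geq 2$. This proves (i).

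For (ii), take any two distinct vertices $x,y \in C$, named so that exactly $c$ stars of $\A$ are centred at $x$ and at least $c$ are centred at $y$. It is enough to show that $x$ has at least $k-1$ neighbours in $W$. We have $2c \leq u \leq 2a-1$ and so $c \leq a-1$. At most $u-2c$ stars are centred outside $\{x,y\}$, so $|C| \leq u-2c+2$. An edge between $x$ and $W$ is absent from $L$ only if it belongs to one of the $c$ stars centred at $x$. Hence, by \eqref{E:bounds}, the number of neighbours of $x$ in $W$ is at least
\[n-|C|-kc \;\geq\; n-u-2-c(k-2) \;\geq\; (a-c)(k-2)+1 \;\geq\; k-1. \qedhere\]
\end{proof}

We can now carry out the two stages described in Section~\ref{S:strategy}.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main}}}]
Part (ii) is given by Lemma~\ref{L:examples}. For (i), let $(V,\A)$ be a partial $k$-star design of $k$-admissible order $n \geq 2k$ with $|\A| \leq u(n,k)$, and define $L$, $C$ and $W$ as in Lemma~\ref{L:count}. We must orient $L$ so that every outdegree is a multiple of $k$.

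If some vertex of $C$ has fewer than $k-1$ neighbours in $W$, then it is unique by Lemma~\ref{L:count}(ii), and we direct all of its edges towards it, giving it outdegree $0$. Orient the remaining edges of $L$ with both ends in $C$ arbitrarily. Every other vertex $x \in C$ has at least $k-1$ edges to $W$, none of them yet oriented. Direct $j$ of these away from $x$ and the rest towards $x$, choosing $j \in \{0,\ldots,k-1\}$ so that the outdegree of $x$ becomes a multiple of $k$. This does not affect the outdegree of any other vertex of $C$.

The edges still to be oriented are exactly those of $K_W$. Let $f(x)$ be the current outdegree of each $x \in V$. Both $f(C)$ and $|E(L)|=\binom{n}{2}-k|\A|$ are multiples of $k$, so
\[\binom{|W|}{2}=|E(L)|-f(C)-f(W) \equiv -f(W) \mod{k}.\]
Since $|W| \geq 2k-1$ by Lemma~\ref{L:count}(i), Lemma~\ref{L:complete} gives an orientation of $K_W$ in which each $x \in W$ has outdegree congruent to $-f(x)$ modulo $k$. With these edges included, every outdegree in $L$ is a multiple of $k$.
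\end{proof}

\section{Conclusion}\label{S:conclusion}

The proof above does not assume that $k$-star designs exist. Taking $\A=\emptyset$, it recovers their existence for all $k$-admissible $n \geq 2k$, which is due to Tarsi \cite{Tarsi1979} and Yamamoto et al.\ \cite{Yamamoto1975}.

Admissibility was used only in the final congruence. If instead $\binom{n}{2} \equiv e \mod{k}$ with $0<e<k$, we can add $e$ to the residue prescribed at one vertex of $W$ before applying Lemma~\ref{L:complete}. All edges then fall into $k$-stars, apart from $e$ edges at that vertex. So, for every $n \geq 2k$, a partial $k$-star design of order $n$ with at most $u(n,k)$ stars extends to one with $\lfloor \frac{1}{k}\binom{n}{2} \rfloor$ stars. Maximum packings with no prescribed stars are studied in \cite{HoffmanRobertsPacking}.

The corresponding problem for $\lambda$-fold complete multigraphs was raised in \cite{DeVHor}. Our argument does not apply to it as it stands, because $k$ edges directed away from a vertex of a multigraph need not form a $k$-star. It would be interesting to find a version of Lemma~\ref{L:complete} that also controls the parallel edges leaving each vertex.

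\begin{thebibliography}{99}

\bibitem{AndersenHilton1983}
L.D. Andersen and A.J.W. Hilton, Thank Evans!, {\it Proc. London Math. Soc.} {\bf 47} (1983), 507--522.

\bibitem{DeVHorEvans}
A. De Vas Gunasekara and D. Horsley, An Evans-style result for block designs, {\it SIAM J. Discrete Math.} {\bf 36} (2022), 47--63.

\bibitem{DeVHorStar}
A. De Vas Gunasekara and D. Horsley, Smaller embeddings of partial $k$-star decompositions, {\it Electron. J. Combin.} {\bf 30} (2023), Paper No. 1.19.

\bibitem{DeVHor}
A. De Vas Gunasekara and D. Horsley, Completing partial $k$-star designs, arXiv:2411.09926 (2024).

\bibitem{Evans1960}
T. Evans, Embedding incomplete Latin squares, {\it Amer. Math. Monthly} {\bf 67} (1960), 958--961.

\bibitem{Hasanvand}
M. Hasanvand, Modulo orientations with bounded out-degrees, arXiv:1702.07039 (2017).

\bibitem{HoffmanRoberts2014}
D.G. Hoffman and D. Roberts, Embedding partial $k$-star designs, {\it J. Combin. Des.} {\bf 22} (2014), 161--170.

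\bibitem{HoffmanRobertsPacking}
D.G. Hoffman and D. Roberts, Maximum packings of $K_n$ with $k$-stars, {\it Australas. J. Combin.} {\bf 59} (2014), 206--210.

\bibitem{Lai2007}
H.-J. Lai, Mod $(2p+1)$-orientations and $K_{1,2p+1}$-decompositions, {\it SIAM J. Discrete Math.} {\bf 21} (2007), 844--850.

\bibitem{LaiEtAl2014}
H.-J. Lai, Y. Liang, J. Liu, J. Meng, Z. Miao, Y. Shao and Z. Zhang, On strongly $\Z_{2s+1}$-connected graphs, {\it Discrete Appl. Math.} {\bf 174} (2014), 73--80.

\bibitem{Landau1953}
H.G. Landau, On dominance relations and the structure of animal societies. III. The condition for a score structure, {\it Bull. Math. Biophys.} {\bf 15} (1953), 143--148.

\bibitem{LovaszEtAl2013}
L.M. Lov\'asz, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero 3-flows and modulo $k$-orientations, {\it J. Combin. Theory Ser. B} {\bf 103} (2013), 587--598.

\bibitem{NobleRichardson2019}
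M. Noble and S.N. Richardson, Balls, bins, and embeddings of partial $k$-star designs, {\it Discrete Math.} {\bf 342} (2019), 111600.

\bibitem{Smetaniuk1981}
B. Smetaniuk, A new construction on Latin squares. I. A proof of the Evans conjecture, {\it Ars Combin.} {\bf 11} (1981), 155--172.

\bibitem{Tarsi1979}
M. Tarsi, Decomposition of complete multigraphs into stars, {\it Discrete Math.} {\bf 26} (1979), 273--278.

\bibitem{Tarsi1981}
M. Tarsi, On the decomposition of a graph into stars, {\it Discrete Math.} {\bf 36} (1981), 299--304.

\bibitem{Yamamoto1975}
S. Yamamoto, H. Ikeda, S. Shige-eda, K. Ushio and N. Hamada, On claw-decomposition of complete graphs and complete bigraphs, {\it Hiroshima Math. J.} {\bf 5} (1975), 33--42.

\end{thebibliography}
\end{document}
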